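\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Pb{{\mathbb P}}
\def\Ab{{\mathbb A}}
\def\QQ{{\mathcal Q}}
\def\CC{{\mathcal C}}
\def\XX{{\mathcal X}}
\def\Bir{\mathrm{Bir}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\CH{\mathrm{CH}}
\def\nr{\mathrm{nr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Undecidability of the Jordan property]{Abelian varieties, quadrics and undecidability of the Jordan property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E07; 14K05, 11U05, 11E04}
\keywords{birational automorphisms, Jordan property, abelian varieties, Hilbert's tenth problem}

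\begin{abstract}
We show that Popov's problem of describing the varieties with Jordan birational automorphism group is {\sl algorithmically unsolvable}. This is so in every sufficiently large dimension, and even for the members of a single one-parameter family.
\end{abstract}

\maketitle

\section{Introduction}

\begin{sect}
Following V.L. Popov \cite{Popov}, one says that a group $G$ is {\sl Jordan} if for some integer $J$ every finite subgroup of $G$ has a normal abelian subgroup of index at most $J$. The least such $J$ is the {\sl Jordan constant} of $G$. Our varieties are geometrically integral. For a variety $X$ over a subfield of $\C$, the symbol $\Bir(X)$ always means the group of birational automorphisms of the {\sl complex} variety $X_{\C}$. For projective $X$ it coincides with the group of bimeromorphic automorphisms of $X(\C)$.

Popov asked for a description of the varieties $X$ with Jordan $\Bir(X)$; see \cite[Sect.~2]{Popov} and \cite[Problem B]{PopovSurvey}. The first varieties outside this class were found by Yu.G. Zarhin \cite{ZarhinE}, who used theta groups to show that $\Bir(A\times\Pb^d)$ is not Jordan if $A$ is an abelian variety of positive dimension and $d\ge1$. In \cite{ZarhinT} he carried the construction over to complex tori of positive algebraic dimension. Popov's problem has been solved by short explicit lists for surfaces \cite{Popov,ZarhinE} and for threefolds \cite{PS3}. (See \cite{Yasinsky} for surfaces and threefolds over nonclosed fields.) In arbitrary dimension there are strong sufficient conditions. By results of Yu. Prokhorov and C. Shramov \cite{PS1,PS2} and C. Birkar \cite{Birkar}, $\Bir(X)$ is Jordan if $X$ is not uniruled or has irregularity $0$. T. Bandman and Zarhin \cite{BZ} proved the same for conic bundles without a rational section over a non-uniruled base.

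Our purpose is to show that in high dimension these results cannot be completed to an effective classification. In fact, no algorithm separates the varieties with Jordan $\Bir$ even from the birational models of Zarhin's examples.
\end{sect}

\begin{sect}
\label{legendre}
For $\lambda\ne0,1$ we write $E_\lambda$ for the {\sl Legendre curve}
$$\mathsf y^2=\mathsf x(\mathsf x-1)(\mathsf x-\lambda),$$
and we put $E:=E_3$. The $j$-invariant $21952/9$ of $E$ is not an algebraic integer, so $\End(E_\C)=\Z$. Multiplication by $n$ on an abelian variety is denoted by $[n]$.
\end{sect}

We attach to every Diophantine equation a variety whose birational automorphism group detects its solvability.

\begin{thm}
\label{universal}
There is an algorithm that, given $P\in\Z[z_1,\dots,z_r]$, produces positive integers $g,d$ and a smooth projective variety $X_P$ over $\Q$, together with a morphism $X_P\to E^g$, such that the following hold.
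\begin{itemize}
\item[(0)] The generic fiber of $X_P\to E^g$ is geometrically rational of dimension $d$. The number $\dim(X_P)=g+d$ is bounded in terms of $r$ and $\deg(P)$.
\item[(i)] If $P$ has a zero in $\Z^r$ then $X_P$ is birational over $\C$ to $E^g\times\Pb^d$. In particular, $\Bir(X_P)$ is not Jordan.
\item[(ii)] If $P$ has no zero in $\Z^r$ then $\Bir(X_P)$ is Jordan. More generally, $\Bir(X_P\times Y)$ is Jordan for every rationally connected complex variety $Y$, and its Jordan constant is bounded in terms of $\dim(X_P\times Y)$.
\end{itemize}
\end{thm}

Together with the negative solution of Hilbert's tenth problem, this gives our main result. Varieties are understood to be given by their equations.

\begin{thm}
\label{main}
There is an integer $n_0$ such that the following hold for each $n\ge n_0$.
\begin{itemize}
\item[(i)] No algorithm decides, for a smooth projective $n$-fold $X$ over $\Q$, whether $\Bir(X)$ is Jordan.
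\item[(ii)] No algorithm prints a (possibly infinite) list of varieties over $\bar\Q$ with the following property: for every $X$ as in {\rm (i)}, the group $\Bir(X)$ is Jordan if and only if $X$ is birational over $\C$ to a member of the list.
\item[(iii)] There is a finite group $G$ such that no algorithm decides, for $X$ as in {\rm (i)}, whether $G$ embeds into $\Bir(X)$.
\end{itemize}
\end{thm}

The difficulty does not come from letting $X$ range over infinitely many deformation types. In a single family the non-Jordan members may form a countable set that encodes an arbitrary recursively enumerable set of primes.

\begin{thm}
\label{family}
Let $\Pi$ be a recursively enumerable set of positive integers. Then there are a dense open subset $T\subset\Ab^1_\Q\setminus\{0,1\}$ and a smooth projective family $\XX\to T$ of varieties $X_\lambda$ such that for each $\lambda\in T(\C)$ the following conditions are equivalent.
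\begin{itemize}
\item[(a)] $\Bir(X_\lambda)$ is not Jordan.
\item[(b)] There is an isogeny $E_\C\to E_\lambda$ whose degree divides a member of $\Pi$.
\end{itemize}
\end{thm}

\begin{ex}
Let $\Pi$ be a recursively enumerable set of primes that is not recursive. For each prime $p$ one can compute $\lambda_p\in\bar\Q$ such that $E_{\lambda_p}$ is a quotient of $E_\C$ by a subgroup of order $p$. The degrees of the isogenies $E_\C\to E_{\lambda_p}$ are the numbers $pm^2$. Hence the $\lambda_p$ are distinct, and all but finitely many of them lie in $T$. For those, $\Bir(X_{\lambda_p})$ is Jordan exactly when $p\notin\Pi$. So no algorithm decides, for $\lambda\in T(\bar\Q)$, whether $\Bir(X_\lambda)$ is Jordan.
\end{ex}

The same construction shows that zero-cycles and unramified cohomology do not see the Jordan property.

\begin{thm}
\label{fake}
There are a complex abelian variety $A\ne0$, an integer $d\ge1$ and a smooth projective complex variety $X$ with a morphism $\pi:X\to A$ such that the following hold.
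\begin{itemize}
\item[(i)] $\Bir(X\times\Pb^e)$ is Jordan for all $e\ge0$.
\item[(ii)] $X$ has two finite \'etale covers of coprime degrees that are both birational to $A\times\Pb^d$.
\item[(iii)] The map $\pi_*:\CH_0(X_F)\to\CH_0(A_F)$ is bijective for every field $F\supset\C$, and $\pi^*:H^i_\nr(A,\Q/\Z)\to H^i_\nr(X,\Q/\Z)$ is bijective for every $i$.
\end{itemize}
\end{thm}

\begin{sect}
The proofs have three steps. First, a Diophantine equation is converted into a {\sl projective} variety $W$ over the function field of an abelian variety, with either no rational points or a dense set of them. Here we use the idea of K.H. Kim and F.W. Roush \cite{KR} (see also K. Eisentr\"ager \cite{Eis}) of expressing multiplication of integers by means of elliptic curves, conics and Tsen's theorem.

Second, we write $W$ as an intersection of quadrics and tensor them with a Pfister form. The result is a geometrically rational variety that is rational if $W$ has dense rational points, and has no points if $W$ has none. The two arguments descend from the classical projection of an intersection of quadrics from a linear subspace, and from Springer's theorem on quadratic forms over complete fields.

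Third, we place two copies of this variety over a larger abelian variety $A$, so that in the unsolvable case only translations of order at most $2$ lift to the total space. The Jordan property then follows by separating the actions on the base and on the fiber, as in \cite{PS1}.

Let us mention some earlier results of related flavor. B. Poonen \cite{PoonenAut} proved that the existence of an automorphism sending a given point into a given subvariety is undecidable. Rationality can jump in smooth families \cite{HPT}. A projective homogeneous variety may have a zero-cycle of degree $1$ and no rational point \cite{Parimala}.

The value of $n_0$ provided by our proof is very large. We do not know the least dimension in which Theorem \ref{main} holds.
\end{sect}

Here is the plan of the paper. Section \ref{prel} collects the known results that we use. Sections \ref{conics}, \ref{gram} and \ref{fibrations} carry out the three steps. Theorems \ref{universal} and \ref{main} are proven in Section \ref{proofmain}, Theorem \ref{family} in Section \ref{prooffamily}, and Theorem \ref{fake} in Section \ref{prooffake}.

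\section{Preliminaries}
\label{prel}

All fields have characteristic $0$.

\begin{sect}
\label{jordanfacts}
We need three facts about finite subgroups.
\begin{itemize}
\item[(i)] If $A$ is a complex abelian variety of positive dimension and $d\ge1$ then $\Bir(A\times\Pb^d)$ is not Jordan \cite[Cor.~1.4]{ZarhinE}.
\item[(ii)] For each $d$ there is a constant $J(d)$ such that the birational automorphism group of any $d$-dimensional rationally connected variety over an algebraically closed field is Jordan, with Jordan constant at most $J(d)$. This is \cite[Th.~1.8]{PS2} combined with \cite[Th.~1.1]{Birkar}.
\item[(iii)] The orders of the finite subgroups of $\GL_n(\Z)$ are bounded by a constant $M(n)$ (Minkowski).
\end{itemize}
\end{sect}

\begin{sect}
\label{pointfacts}
We also need four facts about solutions of equations.
\begin{itemize}
\item[(i)] (Davis--Putnam--Robinson--Matiyasevich \cite{Mat}.) For every recursively enumerable set $\Pi\subset\Z$ there is $P\in\Z[z_0,z_1,\dots,z_r]$ such that an integer $a$ lies in $\Pi$ if and only if $P(a,z_1,\dots,z_r)$ has a zero in $\Z^r$. Some such sets $\Pi$ are not recursive.
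\item[(ii)] (Tsen--Lang \cite{Lang}.) Over a field of transcendence degree at most $s$ over $\C$, every quadratic form of dimension greater than $2^s$ is isotropic.
\item[(iii)] (Pfister; see \cite[Ch.~X]{Lam}.) If a Pfister form $\langle1,t_1\rangle\otimes\dots\otimes\langle1,t_k\rangle$ is isotropic over a field then it has a totally isotropic subspace of dimension $2^{k-1}$ over that field.
\item[(iv)] (Lang--Nishimura; see \cite[Th.~3.6.11]{PoonenBook}.) If a variety over a field $L$ has a smooth $L$-point and admits a rational map over $L$ to a proper $L$-scheme $Z$, then $Z(L)\ne\emptyset$.
\end{itemize}
We use without further comment that every rational map between abelian varieties is a homomorphism followed by a translation, and that abelian varieties contain no rational curves.
\end{sect}

\begin{sect}
\label{laurent}
Let $F$ be a field and $L=F((t_1))\cdots((t_k))$. The field $L$ contains the ring $F[[t_1,\dots,t_k]]$, in which every series with constant term $1$ is a square. It carries a valuation that is trivial on $F$, has residue field $F$, and has as value group $\Z^k$ with a lexicographic order. The value of the monomial $t^\nu=t_1^{\nu_1}\cdots t_k^{\nu_k}$ is $\nu$.
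\end{sect}

The next lemma is Springer's argument, applied to a system of forms.

\begin{lem}
\label{leading}
Let $\QQ$ be a set of quadratic forms in $N$ variables over $F$ with no common zero in $F^N\setminus\{0\}$. Suppose that vectors $w_\epsilon\in L^N$, indexed by $\epsilon\in\{0,1\}^k$, satisfy
$$\sum_\epsilon t^\epsilon q(w_\epsilon)=0\quad\forall q\in\QQ.$$
Then all $w_\epsilon$ are zero.
\end{lem}

\begin{proof}
Suppose not. Write each nonzero $w_\epsilon$ as $t^{\nu(\epsilon)}w'_\epsilon$, where $w'_\epsilon$ has entries in the valuation ring and nonzero reduction $\bar w_\epsilon\in F^N$. The equations become
$$\sum t^{\epsilon+2\nu(\epsilon)}q(w'_\epsilon)=0.$$
The exponents are distinct modulo $2\Z^k$, so the least of them occurs for a single index $\epsilon_0$. Dividing by the corresponding monomial and reducing, we get $q(\bar w_{\epsilon_0})=0$ for all $q\in\QQ$. This contradicts the assumption on $\QQ$.
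\end{proof}

\begin{sect}
\label{functionf}
On each Legendre curve $D=E_\lambda$ we use the function $f=\mathsf x/\mathsf y$. It has simple zeros at the origin and at $(0,0)$, and simple poles at $(1,0)$ and $(\lambda,0)$. Thus {\sl $f$ is a local parameter at the origin, and is regular and invertible outside the group $D[2]$ of $2$-torsion points}.
\end{sect}

\section{Elliptic curves, conics, Diophantine equations}
\label{conics}

In this section elliptic curves and abelian varieties are complex.

\begin{defn}
\label{system}
A {\sl dependence system} $\Sigma$ consists of two nonzero products of Legendre curves $S$ and $U$ and a finite list of pairs of {\sl nonzero} homomorphisms
$$\alpha_i:S\times U\to D_i,\qquad \beta_i:S\times U\to D'_i\qquad(1\le i\le l)$$
to Legendre curves. For a positive integer $n$, an {\sl $n$-solution} of $\Sigma$ is an element $\xi\in\Hom(S,U)$ such that none of the homomorphisms
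$$S\to D_i\times D'_i,\qquad x\mapsto\bigl(\alpha_i(nx,\xi x),\ \beta_i(nx,\xi x)\bigr)$$
is surjective. A {\sl solution} is a $1$-solution.
\end{defn}

We think of the components of $\xi$ as unknown homomorphisms from $S$ to elliptic curves, and of $\alpha_i,\beta_i$ as inhomogeneous linear expressions in these unknowns.

\begin{lem}
\label{factor}
Let $\alpha:S\to D$ and $p:S\to D'$ be homomorphisms to elliptic curves, and suppose that $p$ has a homomorphic section. Then $(\alpha,p):S\to D\times D'$ is not surjective if and only if $\alpha=\psi\circ p$ for some $\psi\in\Hom(D',D)$.
\end{lem}

\begin{proof}
The kernel of $p$ is connected, so $\alpha$ either kills it or maps it onto $D$. In the first case $\alpha$ factors through $p$ and the image of $(\alpha,p)$ is a curve. In the second case $(\alpha,p)$ is surjective.
\end{proof}

\begin{sect}
\label{encoding}
Let $P\in\Z[z_1,\dots,z_r]$. Introduce a new variable for each coefficient of $P$ (including the zero coefficients of monomials of degree at most $\deg(P)$) and for each intermediate result in the evaluation of $P$. The equation $P=0$ turns into a system of equations of the three types
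\begin{equation}
\label{types}
z_a=m\ \ (m\in\Z),\qquad z_a+z_b=z_c,\qquad z_az_b=z_c.
\end{equation}
In any subring of $\Q$, the solutions of this system correspond bijectively to the zeros of $P$. Apart from the constants $m$, the system depends only on $r$ and $\deg(P)$.

Let $S$ be a product of Legendre curves whose first two factors are $E$, and let $p_1,p_2:S\to E$ be the projections onto them. We define a dependence system $\Sigma_P$ on $S$. For each variable $z_a$ it has two unknowns $\xi_a,\xi'_a\in\Hom(S,E)$ and three pairs
\begin{equation}
\label{varpairs}
(\xi_a,\ p_1),\qquad(\xi'_a,\ p_2),\qquad(\xi_a+\xi'_a,\ p_1+p_2).
\end{equation}
For each equation in \eqref{types} it has one more pair, namely
\begin{equation}
\label{eqpairs}
(\xi_a-mp_1,\ p_2),\qquad(\xi_a+\xi_b-\xi_c,\ p_2),\qquad(\xi_c+\xi'_b,\ \xi_a+p_2)
\end{equation}
respectively. Here $U$ is a power of $E$, and every expression above is a nonzero homomorphism $S\times U\to E$.
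\end{sect}

\begin{lem}
\label{solutions}
\begin{itemize}
\item[(i)] The solutions of $\Sigma_P$ are exactly the collections $\xi_a=z_ap_1$, $\xi'_a=z_ap_2$, where $(z_a)$ is an integer solution of \eqref{types}.
\item[(ii)] Let $p$ be a prime. If $P$ has a zero with coordinates in $\Z[1/p]$ then $\Sigma_P$ has an $n$-solution for some power $n$ of $p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We apply Lemma \ref{factor}, keeping in mind that $\End(E)=\Z$. The first two pairs in \eqref{varpairs} say that $\xi_a=z_ap_1$ and $\xi'_a=z'_ap_2$ with integers $z_a,z'_a$. The third one says that $z_a=z'_a$. Then the first two pairs in \eqref{eqpairs} say that $z_a=m$ and $z_a+z_b=z_c$. The last one says that $z_cp_1+z_bp_2$ is an integer multiple of the split surjection $z_ap_1+p_2$, that is, $z_c=z_az_b$.

(ii) Take a solution $(z_a)$ of \eqref{types} in $\Z[1/p]$ and a power $n$ of $p$ such that all $nz_a$ are integers. Substitute $(nz_a)p_1$, $(nz_a)p_2$, $np_1$, $np_2$ for $\xi_a$, $\xi'_a$, $p_1$, $p_2$ in \eqref{varpairs} and \eqref{eqpairs}. In each pair the first entry becomes a rational multiple of the second, so the pair is not surjective.
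\end{proof}

\begin{sect}
\label{defW}
Let $\Sigma$ be any dependence system, and put $K_0=\C(S)$. We are going to attach to $\Sigma$ a projective $K_0$-variety. Let
$$D=\prod_{i=1}^l(D_i\times D'_i),\qquad h=(\alpha_i,\beta_i)_{i=1}^l:S\times U\to D.$$
Let $D^\circ\subset D$ be the open set of points $(e_i,e'_i)_{i=1}^l$ having no $2$-torsion coordinate. Let $\CC^\circ\subset D^\circ\times(\Pb^2)^l$ be defined by
\begin{equation}
\label{conic}
\omega_{i0}^2+f(e_i)\,\omega_{i1}^2+f(e'_i)\,\omega_{i2}^2=0\qquad(1\le i\le l),
\end{equation}
and let $\CC$ be its closure in $D\times(\Pb^2)^l$. The $i$th equation \eqref{conic} holds at every point of $\CC$ at which neither $e_i$ nor $e'_i$ is a $2$-torsion point.

Write $\mathbf x\in S(K_0)$ for the generic point of $S$, and consider the projective $K_0$-scheme
$$W'=\{(u,\omega)\in U_{K_0}\times(\Pb^2)^l\mid(h(\mathbf x,u),\omega)\in\CC\}.$$
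All $\alpha_i,\beta_i$ are surjective, so the open set $U^\circ=\{u\in U_{K_0}\mid h(\mathbf x,u)\in D^\circ\}$ is not empty. The part $W^\circ$ of $W'$ over $U^\circ$ is smooth over $U^\circ$, and its fibers are products of smooth conics. Hence $W^\circ$ is geometrically integral. We define $W=W(\Sigma)$ as the closure of $W^\circ$ in $W'$, with the reduced structure. It is a projective $K_0$-variety and an irreducible component of $W'$.
\end{sect}

\begin{thm}
\label{dichotomy}
If $\Sigma$ has a solution then $W(K_0)$ is Zariski dense in $W$. If $\Sigma$ has no solution then $W(K_0)=\emptyset$.
\end{thm}

\begin{proof}
The elements of $U(K_0)$ are the maps $u=\xi+c$ with $\xi\in\Hom(S,U)$ and $c\in U(\C)$. For such $u$ consider the morphisms
$$\theta_i:S\to D_i\times D'_i,\qquad x\mapsto\bigl(\alpha_i(x,\xi x+c),\ \beta_i(x,\xi x+c)\bigr).$$
They are translates of the homomorphisms in Definition \ref{system} with $n=1$. So $\xi$ is a solution if and only if no $\theta_i$ is surjective.

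Suppose that $\xi$ is a solution. The points $u=\xi+c$ are dense in $U_{K_0}$. If such a point lies in $U^\circ$ then the coefficients of the $i$th conic over $u$ belong to the function field of $\theta_i(S)$, viewed as a subfield of $K_0$. This field has transcendence degree at most $1$ over $\C$. By \ref{pointfacts}(ii), the conic has a $K_0$-point. So the fiber of $W^\circ$ over $u$ is isomorphic to $(\Pb^1_{K_0})^l$. Since $W^\circ\to U^\circ$ is an open map, every nonempty open subset of $W^\circ$ meets one of these fibers, and therefore contains a $K_0$-point.

Now let $(u,\omega)\in W(K_0)$, with $u=\xi+c$. We claim that $\xi$ is a solution. Otherwise some $\theta_i$ is surjective, and hence smooth. Let $a,b\in K_0^*$ be the pullbacks under $\theta_i$ of the functions $f$ on $D_i$ and $D'_i$. The $i$th equation \eqref{conic} holds at our point, so the form $\langle1,a,b\rangle$ is isotropic over $K_0$. On the other hand, at a point of $\theta_i^{-1}(0,0)$ the functions $a,b$ extend to a system of local parameters $t_1=a,t_2=b,t_3,\dots,t_s$ on $S$. Taylor expansion embeds $K_0$ into $\C((t_1))\cdots((t_s))$. Over this field $\langle1,t_1,t_2\rangle$ is anisotropic, by Lemma \ref{leading} with $N=1$ and $\QQ=\{w^2\}$. This contradiction proves the claim.
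\end{proof}

\begin{rem}
\label{isogeny}
The base change of $W$ along $[n]^*:K_0\to K_0$ is the variety attached to the dependence system with homomorphisms $\alpha_i(nx,u)$, $\beta_i(nx,u)$. The solutions of that system are the $n$-solutions of $\Sigma$. Hence this base change has dense rational points whenever $\Sigma$ has an $n$-solution.
\end{rem}

\begin{defn}
\label{presentation}
A {\sl quadratic presentation} of $W$ consists of a closed embedding $W\subset\Pb^{N-1}_{K_0}$, whose image lies in no hyperplane, and a $K_0$-vector space $\QQ$ of quadratic forms, whose common zero locus is $W$ as a set.
\end{defn}

\begin{rem}
\label{veronese}
Quadratic presentations exist. Indeed, $U$ is a product of plane cubics, so the Segre map embeds $W$ into some $\Pb^R$. Let $\delta$ be the degree of $W$ in $\Pb^R$. Over an algebraic closure, $W$ is an intersection of hypersurfaces of degree at most $\delta$, namely of cones over $W$. So $W$ is the zero set of the forms of degree $\delta$ that vanish on it. Therefore the image of $W$ under the $\delta$th Veronese map is the intersection of its linear span with the Veronese variety, and the latter is cut out by quadrics. Taking this span for $\Pb^{N-1}$, we get a quadratic presentation with $N\le\binom{R+\delta}{\delta}$.
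\end{rem}

\section{Systems of quadrics and Gram matrices}
\label{gram}

\begin{sect}
Let $F$ be a field, $\QQ$ a vector space of quadratic forms in $w_1,\dots,w_N$ over $F$, and $Z(\QQ)\subset\Pb^{N-1}_F$ their common zero locus. Let $\phi$ be a nondegenerate symmetric bilinear form on $F^m$, where
$$m\ge2N.$$
A form $q=\sum_{a\le b}q_{ab}w_aw_b$ can be evaluated on vectors $v_1,\dots,v_N\in\Ab^m$ through their Gram matrix:
$$q_\phi(v_1,\dots,v_N):=\sum_{a\le b}q_{ab}\,\phi(v_a,v_b).$$
Let $V(\QQ,\phi)\subset(\Ab^m_F)^N$ be the locally closed subscheme of {\sl linearly independent} $N$-tuples that satisfy $q_\phi=0$ for all $q\in\QQ$. Let $\bar V(\QQ,\phi)\subset\Pb^{mN-1}_F$ be the closed subscheme given by the same equations. There is an obvious morphism $V(\QQ,\phi)\to\bar V(\QQ,\phi)$.

Both constructions commute with extension of the ground field. A linear change of the variables $w_a$ replaces $V(\QQ,\phi)$ by an isomorphic scheme, since the same change may be applied to the vectors $v_a$.
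\end{sect}

\begin{thm}
\label{rational}
Suppose that the $F$-points of $Z(\QQ)$ span $\Pb^{N-1}_F$. Then $V(\QQ,\phi)$ is a smooth $F$-rational variety of dimension $mN-\dim(\QQ)>0$.
\end{thm}

\begin{proof}
After a change of variables, $Z(\QQ)$ contains all coordinate points. This means that $q_{aa}=0$ for all $q\in\QQ$ and all $a$. For $0\le b\le N$ let $\QQ_b\subset\QQ$ be the subspace of forms that involve only $w_1,\dots,w_b$, and let $V_b\subset(\Ab^m)^b$ be the scheme of linearly independent $b$-tuples with $q_\phi=0$ for all $q\in\QQ_b$. Then $V_0$ is a point and $V_N=V(\QQ,\phi)$. We prove by induction that $V_b$ is a smooth $F$-rational variety of dimension $mb-\dim(\QQ_b)$.

Let $b\ge1$. As $q_{bb}=0$, each $q\in\QQ_b$ has the form
$$q=q'(w_1,\dots,w_{b-1})+\ell(w_1,\dots,w_{b-1})\,w_b$$
with $\ell$ linear, and $\ell=0$ exactly when $q\in\QQ_{b-1}$. Choose $q_1,\dots,q_\rho\in\QQ_b$ that give a basis of $\QQ_b/\QQ_{b-1}$. The corresponding forms $\ell_1,\dots,\ell_\rho$ are linearly independent; in particular, $\rho\le b-1$. Consider the subscheme $B\subset V_{b-1}\times\Ab^m$ defined by
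$$\phi\bigl(\ell_j(v_1,\dots,v_{b-1}),\,v_b\bigr)=-(q'_j)_\phi(v_1,\dots,v_{b-1})\qquad(1\le j\le\rho).$$
These equations are linear in $v_b$. They have rank $\rho$ at every point of $V_{b-1}$, because $v_1,\dots,v_{b-1}$ are independent and $\phi$ is nondegenerate. Hence $B\to V_{b-1}$ is a Zariski locally trivial bundle with fiber $\Ab^{m-\rho}$.

The scheme $V_b$ is the open part of $B$ where $v_b$ lies outside the span of $v_1,\dots,v_{b-1}$. It meets every fiber, since
$$m-\rho\ge2N-(b-1)>b-1.$$
This completes the induction step. The dimension increases at each step, so it is positive.
\end{proof}

\begin{rem}
\label{geomrat}
Suppose only that the {\sl geometric} points of $Z(\QQ)$ span $\Pb^{N-1}$. Applying Theorem \ref{rational} over $\bar F$, we see that $V(\QQ,\phi)$ is a smooth geometrically rational variety of positive dimension.
\end{rem}

\begin{lem}
\label{points}
Let $\phi=\langle1,t_1\rangle\otimes\dots\otimes\langle1,t_k\rangle$, where $t_j\in F^*$ and $2^k\ge2N$.
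\begin{itemize}
\item[(i)] If $\phi$ is isotropic over $F$ then $V(\QQ,\phi)$ has an $F$-point.
\item[(ii)] Suppose that $F=F_0((t_1))\cdots((t_k))$, that $\QQ$ is spanned by forms over $F_0$, and that these have no common zero in $\Pb^{N-1}(F_0)$. Then $\bar V(\QQ,\phi)$ has no $F$-points.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \ref{pointfacts}(iii), there are $N$ independent vectors with zero Gram matrix.

(ii) The form $\phi$ is diagonal, with entries $t^\epsilon$ for $\epsilon\in\{0,1\}^k$. Let $w_\epsilon\in F^N$ be the vector formed by the $\epsilon$th coordinates of $v_1,\dots,v_N$. Then $q_\phi(v_1,\dots,v_N)=\sum_\epsilon t^\epsilon q(w_\epsilon)$, and Lemma \ref{leading} applies.
\end{proof}

\section{Jordan properties of fibrations over abelian varieties}
\label{fibrations}

\begin{sect}
\label{defA}
Let $\Sigma$ be a dependence system with $S=C_1\times\dots\times C_s$, where the $C_j$ are Legendre curves. Choose a quadratic presentation $(W\subset\Pb^{N-1},\QQ)$ of $W=W(\Sigma)$ and an integer $k$ such that
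$$k>s,\qquad 2^k\ge2N.$$
Consider the abelian variety
$$A=S\times S\times C_1^{k-s},$$
whose points we write as $(x,x',y)$, and put $K=\C(A)$. Let $\sigma$ be the involution $(x,x',y)\mapsto(x',x,y)$. Define homomorphisms $\chi_j$ and $\chi'_j=\chi_j\circ\sigma$ from $A$ to Legendre curves by
\begin{equation}
\label{chi}
\begin{aligned}
(\chi_1,\dots,\chi_k)&=(x'_1,\dots,x'_s,\ y_1+x'_1,\ y_2,\dots,y_{k-s}),\\
(\chi'_1,\dots,\chi'_k)&=(x_1,\dots,x_s,\ y_1+x_1,\ y_2,\dots,y_{k-s}).
\end{aligned}
\end{equation}
They are chosen so as to have the following two properties.
\begin{itemize}
\item[(a)] The map $(x,\chi_1,\dots,\chi_k)$ is an isomorphism of $A$ onto the product of $S$ and $k$ Legendre curves. The common kernel of the $\chi_j$ is $S_0=S\times\{0\}\times\{0\}$.
\item[(b)] Each of the $s+1$ homomorphisms $\chi'_1,\dots,\chi'_{s+1}$ is nonzero on $S_0$.
\end{itemize}

Put $t_j=f\circ\chi_j$ and $t'_j=f\circ\chi'_j$, and consider the Pfister forms
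$$\phi=\bigotimes_{j=1}^k\langle1,t_j\rangle,\qquad\phi'=\bigotimes_{j=1}^k\langle1,t'_j\rangle$$
over $K$. Let $\QQ_K$ and $\QQ'_K$ be obtained from $\QQ$ by extension of scalars along the embeddings $K_0\to K$ induced by the projections $x$ and $x'$ respectively. Finally, put
$$V=V(\QQ_K,\phi)\times_KV(\QQ'_K,\phi').$$
By Remark \ref{geomrat}, $V$ is a smooth geometrically rational $K$-variety. Its dimension $d$ satisfies $1\le d\le2^{k+1}N$. Pullback by $\sigma$ interchanges the two factors of $V$.
\end{sect}

\begin{defn}
A {\sl realization} of $\Sigma$ is a smooth projective complex variety $X$ with a morphism $\pi:X\to A$ whose generic fiber is $K$-birational to $V$, for some choice of a quadratic presentation and of $k$.
\end{defn}

Realizations exist by resolution of singularities. All the results stated in the introduction will be deduced from the following theorem.

\begin{thm}
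\label{key}
Let $\pi:X\to A$ be a realization of $\Sigma$.
\begin{itemize}
\item[(i)] If $\Sigma$ has an $n$-solution then the pullback of $X$ along $[n]:A\to A$ is birational over $A$ to $A\times\Pb^d$. In particular, if $\Sigma$ has a solution then $\Bir(X)$ is not Jordan.
\item[(ii)] If $\Sigma$ has no solution then $\Bir(X\times Y)$ is Jordan for every rationally connected complex variety $Y$. Its Jordan constant is bounded in terms of $\dim(X\times Y)$.
\end{itemize}
\end{thm}

The heart of (ii) is the next lemma, whose proof we postpone until the end of the section. We write $T_c$ for the translation by $c\in A(\C)$, and keep the letter $\pi$ for the composition $X\times Y\to X\to A$.

\begin{lem}
\label{translations}
Suppose that $\Sigma$ has no solution. Let $Y$ be a complex variety and $c\in A(\C)$. If there is $\gamma\in\Bir(X\times Y)$ with $\pi\circ\gamma=T_c\circ\pi$, then $2c=0$.
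\end{lem}

\begin{proof}[Proof of Theorem \ref{key}]
(i) The projections $x,x':A\to S$ commute with $[n]$. So by Remark \ref{isogeny}, both $Z(\QQ_K)$ and $Z(\QQ'_K)$ have dense rational points after base change along $[n]^*:K\to K$. These points span $\Pb^{N-1}$, because $W$ lies in no hyperplane. By Theorem \ref{rational}, the base change of $V$ is rational over $K$. This gives the first assertion. The second follows from it and \ref{jordanfacts}(i).

(ii) Let $g=\dim(A)$ and $d'=d+\dim(Y)$. The geometric generic fiber of $X\times Y\to A$ is rationally connected of dimension $d'$, so each rational map from it to an abelian variety is constant. Hence for every $\gamma\in\Bir(X\times Y)$ we have $\pi\circ\gamma=\bar\gamma\circ\pi$ with a unique rational self-map $\bar\gamma$ of $A$. We get a homomorphism
$$\Bir(X\times Y)\to\Bir(A),\qquad\gamma\mapsto\bar\gamma.$$
Its kernel embeds into the birational automorphism group of the geometric generic fiber. By \ref{jordanfacts}(ii), the kernel is Jordan with constant at most $J(d')$.

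Let $G\subset\Bir(X\times Y)$ be a finite subgroup and $\bar G$ its image in $\Bir(A)$. The quotient of $\Bir(A)$ by the group of translations embeds into $\GL_{2g}(\Z)$. By Lemma \ref{translations}, $\bar G$ contains at most $4^g$ translations. Therefore the order of $\bar G$ is at most $4^gM(2g)$. So $G$ has an abelian subgroup of index at most $I=4^gM(2g)J(d')$. The intersection of its conjugates is a normal abelian subgroup of index at most $I!$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{translations}]
We may assume that $Y$ is smooth. The idea is to compare the fibers of $\pi$ near $S_0$ and near $S_0+c$.

View $K_0$ as a subfield of $K$ by means of the projection $x$. By \ref{defA}(a) and \ref{functionf}, the completed local ring of $A$ at the generic point of $S_0$ is $K_0[[t_1,\dots,t_k]]$. This gives an embedding
$$K\hookrightarrow L:=K_0((t_1))\cdots((t_k)),$$
that is, a point $\eta\in A(L)$ lying over the generic point of $A$. The point $\eta+c$ also lies over the generic point. Write $V_\eta$ and $V_{\eta+c}$ for the two resulting base changes of $V$ to $L$. The map $\gamma$ induces an $L$-birational map between $V_\eta\times Y_L$ and $V_{\eta+c}\times Y_L$. Thus we have a rational map
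$$V_{\eta+c}\times Y_L\dashrightarrow V_\eta\times Y_L\longrightarrow\bar V(\QQ_K,\phi)\times_{K,\eta}L.$$
By Theorem \ref{dichotomy}, $W(K_0)=\emptyset$. By Lemma \ref{points}(ii), the projective scheme on the right has no $L$-points. Since $V$ and $Y$ are smooth and $Y(\C)\ne\emptyset$, it follows from \ref{pointfacts}(iv) that $V_{\eta+c}(L)=\emptyset$. In view of Lemma \ref{points}(i), we conclude that
\begin{equation}
\label{aniso}
\text{at least one of the forms }\phi(\eta+c),\ \phi'(\eta+c)\text{ is anisotropic over }L.
\end{equation}

To compute these forms we use the following observation. Let $u\in K^*$, and suppose that $u\circ T_c$ is regular and nonzero at the generic point of $S_0$. Then $u(\eta+c)$ is a power series whose constant term is $(u\circ T_c)|_{S_0}\in K_0^*$. By \ref{laurent}, $u(\eta+c)$ equals this constant term times a square in $L$.

Let $j\le s+1$. By \ref{defA}(b), the morphism $\chi'_j\circ T_c$ is nonconstant on $S_0$. So the observation applies to $u=t'_j$. It follows that the subform
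$$\bigotimes_{j=1}^{s+1}\langle1,t'_j(\eta+c)\rangle$$
of $\phi'(\eta+c)$ is isometric over $L$ to a form of dimension $2^{s+1}$ with coefficients in $K_0$. The field $K_0$ has transcendence degree $s$ over $\C$, so this form is isotropic by \ref{pointfacts}(ii). Now \eqref{aniso} tells us that $\phi(\eta+c)$ is anisotropic.

Suppose that $2\chi_j(c)\ne0$ for some $j$. Then the observation applies to $u=t_j$, with constant term $f(\chi_j(c))\in\C^*$. Hence $-t_j(\eta+c)$ is a square in $L$, and the subform $\langle1,t_j(\eta+c)\rangle$ of $\phi(\eta+c)$ is isotropic. This is impossible, so $\chi_j(2c)=0$ for all $j$.

The construction of $V$ is symmetric under $\sigma$. So the same argument, applied along $\sigma(S_0)$, gives $\chi'_j(2c)=0$ for all $j$. By \eqref{chi}, the common kernel of all $\chi_j$ and $\chi'_j$ is trivial. Thus $2c=0$.
\end{proof}

\section{Proofs of Theorems \ref{universal} and \ref{main}}
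\label{proofmain}

\begin{proof}[Proof of Theorem \ref{universal}]
Take $S=E\times E$ and the system $\Sigma_P$ of Subsection \ref{encoding}. Use the quadratic presentation of Remark \ref{veronese} and the least admissible $k$. Then $A=E^g$ with $g=k+2$.

All homomorphisms in $\Sigma_P$ and in \eqref{chi} are defined over $\Q$. Hence $W$ and its presentation are defined over $\Q(S)$, and $V$ is defined over $\Q(A)$. Their equations can be computed by elimination and linear algebra over these fields. Let $X_P$ be a projective resolution of the closure of $V$ in $A\times\Pb^{2^{k+1}N}$. Such a resolution exists over $\Q$ by Hironaka's theorem. It can be found by exhaustive search, since smoothness of a variety and birationality of a given morphism are decidable. The complex variety $(X_P)_\C$ is a realization of $\Sigma_P$. So (i) and (ii) follow from Lemma \ref{solutions}(i) and Theorem \ref{key}.

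It remains to bound the dimension. Fix $r$ and $\deg(P)$. In the notation of Subsection \ref{defW}, the varieties $U$, $D$, $\CC$ and the homomorphism $u\mapsto h(0,u)$ are then fixed, because the coefficients of $P$ enter only into $h(x,0)$. The scheme $W'$ is the fiber over $h(\mathbf x,0)\in D(K_0)$ of the {\sl fixed} projective family
$$\{(e,u,\omega)\in D\times U\times(\Pb^2)^l\mid(e+h(0,u),\omega)\in\CC\}\longrightarrow D.$$
Thus $W'$ is defined in a fixed $\Pb^R$ by a bounded number of equations of bounded degree. By B\'ezout's inequality, the degree $\delta$ of its component $W$ is bounded. By Remark \ref{veronese}, $N$ is bounded, and therefore so are $k$, $g$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a recursively enumerable set $\Pi\subset\Z$ that is not recursive, and a polynomial $P$ as in \ref{pointfacts}(i). For $a\in\Z$ put $P_a=P(a,z_1,\dots,z_r)$. By Theorem \ref{universal}(0), there is $n_0$ such that $\dim(X_{P_a})\le n_0$ for all $a$. Fix $n\ge n_0$ and put
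$$X_a=X_{P_a}\times\Pb^{\,n-\dim(X_{P_a})}.$$
This is a smooth projective $n$-fold over $\Q$ that can be computed from $a$. By Theorem \ref{universal} and \ref{jordanfacts}(i),
\begin{equation}
\label{reduction}
\Bir(X_a)\text{ is Jordan}\iff a\notin\Pi.
\end{equation}
This proves (i).

Suppose that a list as in (ii) exists. Two varieties over $\bar\Q$ are birational over $\C$ if and only if they are birational over $\bar\Q$, and in that case a search through all pairs of rational maps will confirm it. So we could enumerate those $a$ for which $X_a$ is birational to a member of the list. By \eqref{reduction}, the complement of $\Pi$ would be recursively enumerable, and $\Pi$ would be recursive. This proves (ii).

By Theorem \ref{universal}(ii), the Jordan constants of the groups $\Bir(X_a)$ with $a\notin\Pi$ have a common bound $J$. By \ref{jordanfacts}(i), there is a finite subgroup $G\subset\Bir(E\times\Pb^1)$ with no normal abelian subgroup of index at most $J$. It does not embed into $\Bir(X_a)$ if $a\notin\Pi$. If $a\in\Pi$ then $X_a$ is birational to a product of $E\times\Pb^1$ and another variety, so $G$ does embed into $\Bir(X_a)$. This proves (iii).
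\end{proof}

\section{Isogenies and one-parameter families}
\label{prooffamily}

To keep the varieties in a single family, we feed the input into the Diophantine equation through the degree of an isogeny, rather than through a coefficient.

\begin{sect}
Let $\Pi$ be a recursively enumerable set of positive integers, and let $P(z_0,\dots,z_r)$ be as in \ref{pointfacts}(i). For $\lambda\in\C\setminus\{0,1\}$ put
$$S=E\times E\times E_\lambda,$$
and let $p_1,p_2,p_3$ be the projections. Consider the system $\Sigma_P$ on $S$, where $z_0$ is treated as one of the variables. Add two unknowns $\mu\in\Hom(S,E_\lambda)$ and $\zeta\in\Hom(S,E)$, and the three pairs
\begin{equation}
\label{isopairs}
(\mu,\ p_1),\qquad(\zeta,\ p_3),\qquad(\xi_0+\zeta,\ \mu+p_3).
\end{equation}
Denote the resulting dependence system by $\Sigma_\lambda$.
\end{sect}

\begin{lem}
\label{hecke}
$\Sigma_\lambda$ has a solution if and only if there is an isogeny $E\to E_\lambda$ whose degree divides a member of $\Pi$.
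\end{lem}

\begin{proof}
By Lemma \ref{solutions}(i), the values of $\xi_0$ in the solutions of $\Sigma_P$ are the homomorphisms $ap_1$ with $a\in\Pi$. By Lemma \ref{factor}, the first two pairs in \eqref{isopairs} say that
$$\mu=\psi\circ p_1,\qquad\zeta=\psi'\circ p_3$$
for some $\psi\in\Hom(E,E_\lambda)$ and $\psi'\in\Hom(E_\lambda,E)$. The third pair says that $ap_1+\psi'p_3$ factors through the split surjection $\psi p_1+p_3$. This holds if and only if $\psi'\psi=[a]$. So $\Sigma_\lambda$ has a solution exactly when $[a]:E\to E$ factors through $E_\lambda$ for some $a\in\Pi$.

If $\psi$ is an isogeny whose degree divides $a$ then a multiple of the dual isogeny serves as $\psi'$. Conversely, let $\psi'\psi=[a]$. Then $\psi\ne0$, and we may write $\psi=\psi_0\circ[m]$, where the isogeny $\psi_0$ has cyclic kernel. The group $\ker(\psi_0)=m\cdot\ker(\psi)$ is killed by $a$. Hence $\deg(\psi_0)$ divides $a$.
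\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
The homomorphisms in $\Sigma_\lambda$ are integer combinations of projections, with coefficients independent of $\lambda$. We may therefore take $\lambda$ to be an indeterminate and perform the constructions of \ref{defW}, \ref{veronese} and \ref{defA} over $\Q(\lambda)$. After resolution of singularities we get a smooth projective variety $X$ over $\Q(\lambda)$ and a morphism $X\to A$ with generic fiber birational to $V$.

Choose a dense open set $T\subset\Ab^1_\Q\setminus\{0,1\}$ over which $X\to A$ extends to a morphism $\XX\to\mathcal A$, where $\XX\to T$ is smooth and projective with geometrically connected fibers. Here $\mathcal A$ and $\mathcal S$ denote the abelian schemes over $T$ given by the same products of Legendre curves as $A$ and $S$.

The variety $W$, its embedding into $\Pb^{N-1}$ and a basis of $\QQ$ spread out over a dense open subset $O\subset\mathcal S$. By constructibility \cite[\S\S8--9]{EGA}, we may shrink $O$ so that the following hold in each fiber over $O$: the scheme $W$ is geometrically integral and is the closure of $W^\circ$; the map $W\to\Pb^{N-1}$ is a closed embedding; and its image lies in no hyperplane and is the zero set of $\QQ$. The equations of $V$ then make sense over a dense open subset $O'\subset\mathcal A$. After shrinking $O'$, the fibers of $\XX$ and of $V$ over each point of $O'$ are birational.

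Shrink $T$ so that $O$ and $O'$ meet all fibers of $\mathcal S\to T$ and $\mathcal A\to T$. Then they contain the generic points of these fibers. It follows that $X_\lambda$ is a realization of $\Sigma_\lambda$ for every $\lambda\in T(\C)$. It remains to apply Theorem \ref{key} and Lemma \ref{hecke}.
\end{proof}

\section{\'Etale covers and zero-cycles}
\label{prooffake}

\begin{proof}[Proof of Theorem \ref{fake}]
Let $\pi:X\to A$ be a realization of the system $\Sigma_P$ on $E\times E$, where
$$P(z)=(2z-1)(3z-1).$$
This polynomial has no integer zero. So (i) follows from Lemma \ref{solutions}(i) and Theorem \ref{key}(ii).

For $n\ge1$ let $\pi_n:X_n\to A$ be the pullback of $\pi$ along $[n]$. The projection $\tau:X_n\to X$ is finite \'etale of degree $n^{2g}$, where $g=\dim(A)$. The polynomial $P$ has zeros in $\Z[1/2]$ and in $\Z[1/3]$. By Lemma \ref{solutions}(ii) and Theorem \ref{key}(i), $X_n$ is birational over $A$ to $A\times\Pb^d$ for some power $n$ of $2$, and also for some power $n$ of $3$. This proves (ii).

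Take either of these two values of $n$. The group $\CH_0$ and unramified cohomology are stable birational invariants of smooth projective varieties; see \cite[Ex.~16.1.11]{Fulton} and \cite{CT}. Hence $(\pi_n)_*$ is bijective on $\CH_0$ over any field $F\supset\C$, and $\pi_n^*$ is bijective on $H^i_\nr$. On zero-cycles we have
$$(\pi_n)_*\tau^*=[n]^*\pi_*,\qquad\pi_*\tau_*=[n]_*(\pi_n)_*,\qquad\tau_*\tau^*=n^{2g},\qquad[n]_*[n]^*=n^{2g}.$$
If $\pi_*z=0$ then $\tau^*z=0$ by the first formula, so $n^{2g}z=0$. By the second formula, the image of $\pi_*$ contains the image of $[n]_*$, which contains $n^{2g}\CH_0(A_F)$. So the kernel and the cokernel of $\pi_*$ are killed by $n^{2g}$. Being killed both by a power of $2$ and by a power of $3$, they vanish.

On unramified cohomology, restriction and corestriction satisfy $\tau^*\pi^*=\pi_n^*[n]^*$ and $\tau_*\pi_n^*=\pi^*[n]_*$, as well as the last two formulas above. In the same way, the kernel and the cokernel of $\pi^*$ are killed by $n^{2g}$ for both values of $n$, and so they vanish. This proves (iii).
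\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} T. Bandman, Yu.G. Zarhin, {\sl Jordan groups, conic bundles and abelian varieties}. Algebr. Geom. {\bf 4} (2017), 229--246.

\bibitem{Birkar} C. Birkar, {\sl Singularities of linear systems and boundedness of Fano varieties}. Ann. of Math. {\bf 193} (2021), 347--405.

\bibitem{CT} J.-L. Colliot-Th\'el\`ene, {\sl Birational invariants, purity and the Gersten conjecture}. Proc. Sympos. Pure Math. {\bf 58}, Part 1, Amer. Math. Soc., 1995, 1--64.

\bibitem{Eis} K. Eisentr\"ager, {\sl Hilbert's tenth problem for function fields of varieties over $\C$}. Int. Math. Res. Not. 2004, no. 59, 3191--3205.

\bibitem{Fulton} W. Fulton, Intersection theory, 2nd ed. Springer, 1998.

\bibitem{EGA} A. Grothendieck, {\sl \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}. Publ. Math. IH\'ES {\bf 28} (1966).

\bibitem{HPT} B. Hassett, A. Pirutka, Yu. Tschinkel, {\sl Stable rationality of quadric surface bundles over surfaces}. Acta Math. {\bf 220} (2018), 341--365.

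\bibitem{KR} K.H. Kim, F.W. Roush, {\sl Diophantine undecidability of $\C(t_1,t_2)$}. J. Algebra {\bf 150} (1992), 35--44.

\bibitem{Lam} T.Y. Lam, Introduction to quadratic forms over fields. Grad. Stud. Math. {\bf 67}, Amer. Math. Soc., 2005.

\bibitem{Lang} S. Lang, {\sl On quasi algebraic closure}. Ann. of Math. {\bf 55} (1952), 373--390.

\bibitem{Mat} Yu.V. Matiyasevich, Hilbert's tenth problem. MIT Press, 1993.

\bibitem{Parimala} R. Parimala, {\sl Homogeneous varieties --- zero-cycles of degree one versus rational points}. Asian J. Math. {\bf 9} (2005), 251--256.

\bibitem{PoonenAut} B. Poonen, {\sl Automorphisms mapping a point into a subvariety} (with an appendix by M. Aschenbrenner). J. Algebraic Geom. {\bf 20} (2011), 785--794.

\bibitem{PoonenBook} B. Poonen, Rational points on varieties. Grad. Stud. Math. {\bf 186}, Amer. Math. Soc., 2017.

\bibitem{Popov} V.L. Popov, {\sl On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}. In: Affine algebraic geometry, CRM Proc. Lecture Notes {\bf 54}, Amer. Math. Soc., 2011, 289--311.

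\bibitem{PopovSurvey} V.L. Popov, {\sl Jordan groups and automorphism groups of algebraic varieties}. In: Automorphisms in birational and affine geometry, Springer Proc. Math. Stat. {\bf 79}, 2014, 185--213.

\bibitem{PS1} Yu. Prokhorov, C. Shramov, {\sl Jordan property for groups of birational selfmaps}. Compos. Math. {\bf 150} (2014), 2054--2072.

\bibitem{PS2} Yu. Prokhorov, C. Shramov, {\sl Jordan property for Cremona groups}. Amer. J. Math. {\bf 138} (2016), 403--418.

\bibitem{PS3} Yu. Prokhorov, C. Shramov, {\sl Finite groups of birational selfmaps of threefolds}. Math. Res. Lett. {\bf 25} (2018), 957--972.

\bibitem{Yasinsky} E. Yasinsky, {\sl The Jordan property and Galois descent}. arXiv:2612.48854.

\bibitem{ZarhinE} Yu.G. Zarhin, {\sl Theta groups and products of abelian and rational varieties}. Proc. Edinb. Math. Soc. {\bf 57} (2014), 299--304.

\bibitem{ZarhinT} Yu.G. Zarhin, {\sl Complex tori, theta groups and their Jordan properties}. Proc. Steklov Inst. Math. {\bf 307} (2019), 22--50.

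\end{thebibliography}

\end{document}
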